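# The Holepunch Theorem: two counterexamples and a short proof of a corrected statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevin's Holepunch Theorem concerns list colourings of a plane graph near a boundary path of length four. We show that it is false as stated, by examples on seven and eight vertices. We then prove it under its original hypotheses, with one explicit exception in which a "three" in the conclusion is weakened to "two". The proof assumes only Thomassen's 5-choosability theorem and the Postle–Thomas theorem on two lists of size two.

## 1. Introduction

Graphs are finite and simple, and $u\sim v$ denotes adjacency. A colour is *available* at an uncoloured vertex if it is in the vertex's list and is not used on a neighbour. We write $X+a$ and $X-a$ for $X\cup\{a\}$ and $X\setminus\{a\}$.

An *instance* consists of a plane graph $G$ with outer cycle $C$, a subpath $P=p_0q_0zq_1p_1$ of $C$, and a list assignment $L$ such that:

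- no vertex of $C\setminus P$ is adjacent to all of $q_0,z,q_1$;
- $L(p_0)$ and $L(p_1)$ are nonempty and $|L(p_0)|+|L(p_1)|\ge4$;
- the vertices of $C\setminus P$ have lists of size at least 3;
- $q_0,z,q_1$ and the vertices of $G\setminus C$ have lists of size at least 5.

Let $\phi$ be a partial $L$-colouring of $V(C)\setminus\{q_0,q_1\}$ that colours $p_0,z,p_1$. It is *sufficient* if every extension of $\phi$ to $q_0,q_1$ extends to an $L$-colouring of $G$. It is a *crown* if it is sufficient and leaves at least three colours available at each of $q_0,q_1$.

**Previous work.** The Holepunch Theorem [3, Part III, Theorem 1.2] asserts that every instance has a crown. Its argument spans three papers and ends with an analysis of a minimal counterexample in fourteen subsections. A revised version [4, Theorem 1.2] adds two hypotheses: $q_0,q_1$ have no common neighbour in $C\setminus P$, and some $L(p_i)$ has size at least three. I know of no other proof.

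**What is new.** Both versions are false (Section 2), so neither can be proved as stated. We prove the following instead. Let $v_i$ be the neighbour of $q_i$ on the path $C-\{q_0,z,q_1\}$ that is farthest from $p_i$. Possibly $v_i=p_i$.

**Theorem 1.** *Every instance has a crown with domain contained in $\{p_0,v_0,z,v_1,p_1\}$, unless, after possibly exchanging the indices $0$ and $1$, all of the following hold:*

- **(E1)** $|L(p_0)|=1$;
- **(E2)** $v_1\ne p_1$, $|L(q_1)|=5$, *and* $L(v_1)\cap L(q_1)\not\subseteq L(z)$;
- **(E3)** $v_0=v_1$, *or some vertex of $G\setminus C$ is adjacent to all of $v_0,q_0,z,q_1,v_1$.*

*In that case there is still a sufficient colouring with such a domain that leaves at least three colours available at $q_0$ and at least two at $q_1$.*

In particular, the original conclusion holds whenever both $L(p_i)$ have size at least two, and whenever $z$ is the only common neighbour of $q_0$ and $q_1$. The examples show that both alternatives in (E3) are needed and that "two" is best possible. We do not claim that every instance satisfying (E1)–(E3) lacks a crown.

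We assume two published results, both also used by Nevin. In each, the graph is plane, vertices on the outer face have lists of size at least 3, and all other vertices have lists of size at least 5, apart from the stated exceptions.

**Theorem A** (Thomassen [6]). *The graph is colourable from its lists, even if one outer vertex, or the two ends of an outer edge, are properly precoloured.*

**Theorem B** (Postle and Thomas [5]). *The graph is colourable from its lists, even if two outer vertices have lists of size only two.*

**Method and credit.** We describe the non-extendable colourings of boundary paths of length two and three (Lemmas 4 and 6). Theorem 1 then follows in six short cases, with no induction on its statement.

Lemma 2 is a form of a known result (see [1]), and Lemma 4(b) is due to Thomassen [7]. Lemma 3, Corollary 5 and its use in chains, the decomposition at $v_0,v_1$, the open colours of Lemma 9, and the trick in Lemma 10(b) appear in Nevin's work [3, 4]. The alternating sum in Lemma 4 was suggested by Dvořák's linear constraints on colour classes [2]. Everything we use from these sources is proved below.

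## 2. Two counterexamples

In both examples $C=p_0q_0zq_1p_1vu$ is a 7-cycle. We write $124$ for $\{1,2,4\}$, and so on.

| | $p_0$ | $q_0$ | $z$ | $q_1$ | $p_1$ | $v$ | $u$ | $w$ |
|---|---|---|---|---|---|---|---|---|
| Example 1 | 4 | 12345 | 12567 | 12367 | 123 | 123 | 124 | |
| Example 2 | 1 | 12345 | 23567 | 24567 | 245 | 234 | 123 | 12345 |

**Example 1.** Add the chords $q_0u$, $q_0v$, $q_1v$. Since $z$ has degree two, this is an instance. Suppose that $\phi$ is a crown.

The vertex $q_0$ loses colour 4 and at most one other colour. By the symmetry between 1 and 2, assume that 2 is available at $q_0$. Using it forces $u$ to get 1 and $v$ to get 3. Hence $\phi(p_1)\ne3$ and 3 is unavailable at $q_1$, which means that $\phi(v)=3$.

Now $q_0$ loses 3 and 4, and $q_1$ loses 3 and $\phi(p_1)$. If $\phi(z)\in\{1,2,5\}$, then $q_0$ loses a third colour. If $\phi(z)\in\{6,7\}$, then $q_1$ does. So there is no crown.

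**Example 2.** Add the chord $q_1v$ and an interior vertex $w$ adjacent to every vertex of $C$ except $p_1$. Neither $q_0$ nor $z$ has a neighbour in $C\setminus P$, so the hypotheses of [4] hold as well. The triangle $uvw$ cannot be coloured from $\{2,3\}$, so in every $L$-colouring either $v$ gets 4, or $w$ gets 4 or 5.

Suppose that $\phi$ is a crown, and first that it does not give $v$ colour 4.

- If $\phi(p_1)\ne4$, give $q_1$ colour 4, and give $q_0$ colour 5 unless $\phi(z)=5$.
- If $\phi(p_1)=4$, give $q_0$ colour 4, and give $q_1$ colour 5 unless $\phi(z)=5$.

Either way $v$ has a neighbour coloured 4, and $w$ has neighbours coloured 4 and 5. So there is no extension to $G$.

Thus $\phi(v)=4$. Write $\{2,5\}=\{a,a'\}$ with $a=\phi(p_1)$. Since $q_1$ has already lost two colours, $\phi(z)\in\{a,3\}$. Give $q_0$ the other colour of $\{a,3\}$, and give $q_1$ colour $a'$. Then $w$ has no available colour. So there is no crown.

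The examples correspond to two gaps in [3, Part III]. The last paragraph of Subsection 6.2 overlooks that the colour of $q_1$ is forbidden at the common neighbour. The bound $|L_{\pi^b}(w)|\ge2$ in Subsection 6.7 overlooks that $w$ may be adjacent to $q_0$.

## 3. Patches and links

**Lemma 2.** *Let $D$ be a cycle of length at most five in a plane graph, and let the vertices inside $D$ have lists of size five. Colour $D$, not necessarily properly. If every inside vertex has an available colour, then the inside vertices can be coloured so that every edge with an inside end is proper.*

*Proof.* Use induction on the number of inside vertices. If none has three neighbours on $D$, apply Theorem A to the graph they induce.

Otherwise let $w$ have at least three. Its edges to $D$ cut the disc into smaller discs. These are bounded by cycles of length at most four, except possibly for one 5-cycle $D'$, which occurs only if $w$ has exactly three neighbours on $D$. In that case $w$ has two available colours, and at most one vertex inside $D'$ is adjacent to all of $D'$. So we can always colour $w$ so that every other inside vertex keeps an available colour. Apply induction to each smaller disc. ∎

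A *patch* is a plane graph whose outer cycle is divided into two paths with the same ends: the *top*, of length at least two, and the *base*. Inner vertices of the base have lists of size 3. *Interior* vertices, those off the outer cycle, have lists of size 5. We tacitly shrink larger lists. A patch is *chordless* if its outer cycle has no chord. A *base chord* is a chord with both ends on the base.

A *top colouring* assigns arbitrary colours to the top, with consecutive vertices coloured differently. It is *good* if it extends to a proper colouring of the patch that uses the lists off the top, and *bad* otherwise. If a path $Q$ meets the base exactly in its ends, *the patch with top $Q$* is the part bounded by $Q$ and the base.

**Lemma 3.** *In a chordless patch whose top has nonadjacent ends, a top colouring is good if it leaves three colours available at every interior vertex.*

*Proof.* Delete the top. Every vertex that loses a colour lies on the new outer face. Only the first and last inner vertices of the base can have fewer than three colours left. If they are distinct, apply Theorem B. If they coincide, apply Theorem A. ∎

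A *link* is a patch whose top has three vertices.

**Lemma 4.** *Consider a link with top $xyx'$, and write its top colourings as $(a,b,c)$.*

**(a)** *Given $a,b$, at most one $c$ makes $(a,b,c)$ bad. The same holds with the ends exchanged.*

**(b)** *If $x\not\sim x'$ and there is no chord at $y$, then at most one top colouring is bad.*

**(c)** *The link has at least one of the following types.*

- *Type I: every bad colouring has $a=c$.*
- *Type II: all bad colourings have the same pair $(a,c)$.*
- *Type III: there is a 3-set $S$ such that every bad colouring has $\{a,b,c\}=S$.*

**(d)** *If $x\sim x'$, the link has type I. Otherwise there is a 3-set $S$ such that every bad colouring has $a,b\in S$.*

*Proof.* For (a), if $c$ and $c'$ both give bad colourings, apply Theorem A with the list $\{b,c,c'\}$ at $x'$.

We prove the rest by induction on the number of vertices. By Theorem A we may discard any part cut off by a base chord, so assume there is none. If $x\sim x'$, Lemma 2 gives type I. So assume that $x\not\sim x'$ and that some colouring is bad. Note that (c) and (d) hold if the bad colouring is unique. Let $x=x_0,\dots,x_n=x'$ be the neighbours of $y$ along the base.

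*Suppose $n=1$.* By Lemma 3, some interior vertex $w$ is adjacent to $x,y,x'$. Take $S$ from (d) for the smaller link with top $xwx'$. If $(a,b,c)$ is bad, then by Lemma 2 each $e\in L(w)\setminus\{a,b,c\}$ makes $(a,e,c)$ bad for the smaller link. Thus $a\in S$ and $L(w)\subseteq S\cup\{b,c\}$, so $\{b,c\}=L(w)\setminus S$ and $a\ne c$. There are two choices of $e$, so the smaller link has neither type I nor type III. It therefore has type II, which determines $a,c$ and hence $b$. This proves (b).

*Suppose $n\ge2$ and $x_{j-1}\not\sim x_j$ for some $j$.* Given a bad $(a,b,c)$, use Theorem A to colour the parts on either side of the link with top $x_{j-1}yx_j$. However this is done, that link receives a bad colouring $(\alpha,\beta,\gamma)$, which is unique by (b). So $b=\beta$.

If $j=1$, then $a=\alpha$. Otherwise fix $\alpha'\in L(x_{j-1})\setminus\{\alpha,\beta\}$. Then $(a,\beta,\alpha')$ is bad for the link with top $xyx_{j-1}$, and this determines $a$ by (a). Symmetrically, $c$ is determined.

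*Otherwise the base is $x_0\dots x_n$.* By Lemma 2 we may ignore interior vertices. Given a bad $(a,b,c)$, put $c_0=a$ and successively choose $c_j\in L(x_j)\setminus\{b,c_{j-1}\}$ for $1\le j<n$. Each choice is forced, since with two options at $x_j$ we could colour $x_{n-1},\dots,x_{j+1}$ greedily and $x_j$ last. Hence $L(x_j)=\{c_{j-1},b,c_j\}$, and also $c_{n-1}=c$.

In the free abelian group on the colours, we obtain
$$\sum_{j=1}^{n-1}(-1)^{j-1}\sum_{e\in L(x_j)}[e]=\begin{cases}[a]-[c]&n\text{ odd},\\ [a]+[b]+[c]&n\text{ even}.\end{cases}$$
The left side does not depend on the colouring. For odd $n$ this gives type I or II. For even $n$ it gives type III or a unique bad colouring $(a,b,a)$. In both cases (d) holds with $S=L(x_1)$. ∎

A pair $(a,c)$ of colours for the ends of a link is *safe* if no $(a,b,c)$ is bad. A link is *thin* if it has type I or II. In a thin link, each colour at either end lies in at most one unsafe pair. In a link of type III, a pair is safe if its colours are equal or one lies outside $S$. These two observations give the following.

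**Corollary 5.** *For any link and nonempty colour sets $X,X'$ with $|X|+|X'|\ge4$, some pair in $X\times X'$ is safe. Hence, if $|X|\le3$, every 3-set contains at least $|X|$ colours that form a safe pair with a member of $X$.*

## 4. Reduced patches

A patch is *reduced* if:

- it has no base chord and its inner faces are triangles;
- no cycle of length at most four surrounds a vertex;
- no 5-cycle surrounds more than one vertex.

In a reduced patch every 4-cycle has a chord, and every interior vertex has degree at least five. The patch with top $Q$ inside a reduced patch is again reduced.

**Lemma 6.** *Consider a reduced chordless patch with top $xyy'x'$, and write its top colourings as $(a,b,c,d)$. At least one of the following holds.*

- **(A)** *There are colours $r,r'$ such that every bad colouring has $\{b,c\}=\{r,r'\}$.*
- **(B)** *There are colours $\alpha,\beta,r$ such that every bad colouring has $(a,d)=(\alpha,\beta)$ and $r\in\{b,c\}$.*

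*If no interior vertex is adjacent to the whole top, then at most one top colouring is bad.*

*Proof.* Use induction, and assume that some colouring is bad. Since 4-cycles have chords, $x\not\sim x'$.

Suppose an interior vertex $w$ is adjacent to the whole top. Take $S$ from Lemma 4 for the link with top $xwx'$. If $(a,b,c,d)$ is bad, then each of the one or more colours $e$ available at $w$ makes $(a,e,d)$ bad for this link. So $a\in S$ and $L(w)\subseteq S\cup\{b,c,d\}$. For types I and III we have $d\in S$, so $\{b,c\}=L(w)\setminus S$ and (A) holds. For type II the pair $(a,d)$ is determined, and (B) holds with any $r\in L(w)\setminus(S+d)$.

Otherwise, Lemma 3 gives an interior vertex $w$ with exactly three neighbours on the top. They are consecutive because 4-cycles have chords; say they are $x,y,y'$. Let $u$ be the last neighbour of $w$ along the base from $x$. The patch $J$ with top $uwy'x'$ is chordless.

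Let $(a,b,c,d)$ be bad, and let $s,t$ be distinct colours available at $w$. With either colour on $w$, we can colour the link with top $xwu$ (if $u\ne x$), and every way of doing so gives a bad colouring of $J$. By induction, $J$ satisfies (B), with $r=c$ and $\beta=d$, and it has an interior vertex $w'$ adjacent to its whole top. Thus $u\ne x$, since otherwise the 4-cycle $xyy'w'$ surrounds $w$.

Both $s$ and $t$ force the colour $\alpha$ on $u$. By Lemma 4(a), $s,t\in L(u)$, so $\{s,t\}=L(u)-\alpha$. Moreover $(a,s,t)$ is bad for the link with top $xwu$, which determines $a$. Since $s,t$ were any two available colours, $L(w)=\{a,b,c,s,t\}$, which determines $b$. So the bad colouring is unique, and (A) holds. ∎

For the rest of this section, $H$ is a reduced chordless patch with top $v_0q_0zq_1v_1$. Its base is ordered from $v_0$ to $v_1$. An *arch* is a link in $H$ with top $xhx'$, where $x,x'$ lie on the base and $h$ is interior.

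**Lemma 7.** *The maximal arches can be listed as $R_1,\dots,R_n$, with tops $x_{j-1}h_jx_j$, where $v_0=x_0,\dots,x_n=v_1$ occur in order on the base.*

*Suppose $x_0,\dots,x_n$ are coloured so that each $R_j$ has a safe pair at its ends. Remove these colours from the neighbours' lists and delete every $R_j-h_j$. The result is a link $H'$ with top $q_0zq_1$, each of whose base vertices is adjacent in $H$ to some $x_j$. Every colouring of $H'$ in which each $q_i$ differs from $v_i$ extends to $H$.*

*Proof.* The triangular face on each base edge is an arch. Consider two arches sharing a base edge. If they have the same middle vertex, their union is an arch; otherwise, by planarity, one contains the other. So the bases of the maximal arches partition the base edges, and the $h_j$ are distinct.

A vertex of $H'$ with two neighbours on the base of $H$ is the middle vertex of an arch. It is therefore some $h_j$, and its only coloured neighbours are $x_{j-1}$ and $x_j$. Thus no list loses more than two colours.

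Put $h_0=q_0$ and $h_{n+1}=q_1$. The neighbours of $x_j$ in $H'$ form a path from $h_j$ to $h_{j+1}$. By the previous paragraph, these paths concatenate to a path, which is the base of $H'$. The last assertion is the definition of safety. ∎

**Lemma 8.** *Suppose the neighbours of $z$ in $H$ are $q_0,y_1,\dots,y_\ell,q_1$ in order, with $\ell\ge2$.*

**(a)** *We have $v_0\not\sim v_1$. An interior vertex with at least three neighbours on the top is either $y_1$, with exactly $v_0,q_0,z$, or $y_\ell$, with exactly $z,q_1,v_1$.*

**(b)** *There is $y\in\{y_1,y_\ell\}$ such that every top colouring leaving three colours available at $y$ is good.*

*Proof.* (a) An edge $v_0v_1$ would give a 5-cycle surrounding $y_1$ and $y_\ell$. Let $h$ be an interior vertex with at least three neighbours on the top. It is not adjacent to both $q_0$ and $q_1$, since $hq_0zq_1$ would surround $y_1$ or $y_\ell$.

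If $h\not\sim z$, then $h$ is adjacent to $v_0,v_1$ and some $q_i$, and the 5-cycle $hq_izq_{1-i}v_{1-i}$ surrounds $y_1$ and $y_\ell$. So $h\sim z$. Now $h\sim v_i$ implies $h\sim q_i$, because 4-cycles have chords, and (a) follows.

(b) If $y_\ell\not\sim v_1$, then $y=y_1$ works by (a) and Lemma 3. So assume $y_\ell\sim v_1$ and, symmetrically, $y_1\sim v_0$. Let $u$ be the first base neighbour of $y_\ell$, and let $u'$ be the last base neighbour of $y_1$. Let $R$ and $R'$ be the arches with tops $uy_\ell v_1$ and $v_0y_1u'$. Ignore $R$ if $u=v_1$, and $R'$ if $u'=v_0$.

*Suppose $y_{\ell-1}\not\sim u$.* Take $y=y_1$. If $\ell\ge3$, colour $y_\ell$ and then $R$. By (a) and Lemma 3, both applied to the patch with top $v_0q_0zy_\ell u$, the colouring extends.

If $\ell=2$, Lemma 6 applies to the patch with top $u'y_1y_2u$. It gives a colour $r$ that every bad colouring uses on $y_1$ or $y_2$. Colour $y_2$ and then $y_1$ without using $r$. Then colour $R$, $R'$ and that patch.

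We may now assume $y_{\ell-1}\sim u$ and, symmetrically, $y_2\sim u'$. Since interior vertices have degree at least five, $u\ne v_1$ and $u'\ne v_0$.

*Suppose $R$ has type III, with set $S$.* Take $y=y_\ell$. Among the three colours available at $y_\ell$, choose $r$ so that $r$ and the colour of $v_1$ are not both in $S$. Then $R$ can be coloured whenever $u$ or $y_\ell$ has colour $r$.

Delete $z$, $q_1$ and $R-u$. Remove the colour of $z$ from the lists of $y_1,\dots,y_{\ell-1}$, and remove $r$ from the list of $y_{\ell-1}$. Colour this graph by Theorem A, starting from the edge $v_0q_0$. If $u$ does not get $r$, give $r$ to $y_\ell$. Otherwise give $y_\ell$ any colour still available. Then colour $R$. The case where $R'$ has type III is symmetric.

*Finally, suppose $R$ and $R'$ are thin.* Take $y=y_1$. The middle vertices of these arches are adjacent to $z$, so $R'=R_1$ and $R=R_n$ in Lemma 7, with $n\ge2$. Two colours of $x_1$ are safe with the colour of $v_0$. By Corollary 5, two colours of $x_{n-1}$ can be reached by chains of safe pairs, and one of them is safe with the colour of $v_1$.

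Apply Lemma 7 to this chain. The vertex $y_1$ still has two available colours, and it is the only uncoloured neighbour of $q_0$. Give it the list consisting of these two colours and the colour of $z$. Theorem A now colours $H'-q_0$, starting from the edge $zq_1$. ∎

## 5. The two sides of an instance

Fix an instance. Shrink $L(p_0),L(p_1)$ to sizes $k_0,k_1\ge1$ with $k_0+k_1=4$, taking $k_0=k_1=2$ whenever possible. Keep $L(q_0)$ and $L(q_1)$, and shrink all other lists to their minimum permitted sizes. Shrink $L(z)$ last, and if $k_i=3$, retain the colours it shares with $L(v_i)$. Then (E1) and (E2) for the new lists imply the same for the old ones, so it suffices to treat the new instance.

Suppose $v_1=p_0$. Choose a safe pair $(a_0,a_1)\in L(p_0)\times L(p_1)$ for the link with top $p_0q_1p_1$. Choose $c\in L(z)-a_0$ outside some 3-subset of $L(q_1)\setminus\{a_0,a_1\}$. By Lemma 2 for the cycle $p_0q_0zq_1$, these three colours form a crown. So assume from now on that $v_1\ne p_0$ and, symmetrically, $v_0\ne p_1$.

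*Side $i$* is the link $K_i$ with top $p_iq_iv_i$ cut off by the chord $q_iv_i$. If $v_i=p_i$, it is just the edge $p_iq_i$ and is called *trivial*. Put $A_i=L(p_i)$ and $B_i=L(v_i)$. We drop the index when discussing one side.

For $a\in A$ and any colour $g\ne a$, let $\Lambda(a,g)\subseteq B$ be the set of colours that $v$ can receive when $K$ is coloured with $a$ on $p$ and $g$ on $q$. It is nonempty by Theorem A.

- The colour $a$ *fixes* $b\in B$ if $b\in\Lambda(a,g)$ for all $g\notin\{a,b\}$. For a nontrivial side this means that $(a,b)$ is safe. Let $A(b)$ be the set of colours in $A$ fixing $b$. Call $b$ *fixed* if $A(b)\ne\emptyset$.
- The colour $a$ *avoids* $d$ if $\Lambda(a,g)\ne\{d\}$ for all $g\ne a$. Let $U$ be the set of colours avoided by no member of $A$.

**Lemma 9.**

**(a)** *At least $k$ colours are fixed. If $k=2$ and fewer than three are fixed, then every fixed $b$ has $b\in A(b)$ or $A(b)=A$.*

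**(b)** *If $k\ge2$, the side is of at least one of three kinds.*

- *Copying: every $a\in A$ fixes itself.*
- *Open: some $a\in A$, called an open colour, has $|\Lambda(a,g)|\ge2$ for all $g\ne a$.*
- *Triangular: $|B|=3$, $A\subseteq B$, and every $a\in A$ fixes both colours of $B-a$.*

**(c)** *We have $|U|\le3-k$. If $|U|=3-k>0$, then some $b\in U$ has $A(b)=A$.*

**(d)** *On a nontrivial side, for each $a\in A$ at most two colours $g$ have $|\Lambda(a,g)|=1$.*

*Proof.* Parts (a)–(c) are immediate for a trivial side, so let $K$ be a link.

(a) The first assertion is Corollary 5. If $k=2$ and some colour of $B$ is not fixed, then $K$ has type III and $A\subseteq S$. A fixed colour in $S$ is then fixed by itself, and one outside $S$ is fixed by all of $A$.

(b) For type I, any colour of $A\setminus B$ is open, and if there is none the side is triangular. For type II, some colour of $A$ occurs at $p$ in no bad colouring, and it is open.

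For type III, the side is copying if $A\subseteq B$. Otherwise take $s\in A\setminus B$. If $s\notin S$, then $s$ is open. If $s\in S$, then any $a\in A-s$ is open: a bad colouring $(a,g,b)$ with $b\in B$ has $g=s\notin B$, and Lemma 4(a) applies.

(c) If $k\ge2$, then $U=\emptyset$ for a copying or open side, and $U\subseteq B\setminus A$ for a triangular side. If $A=\{a\}$, let $a$ fix $b$. A colour of $U$ other than $b$ can arise only from $g=b$, so there is at most one.

(d) By Lemma 4(a), such a $g$ lies in $B$, and $(a,g,b)$ is bad for some $b\in B$. If $p\sim v$, then $a=b$, so $g$ lies in the 2-set $B-a$. Otherwise $g$ lies in the 2-set $S-a$ of Lemma 4(d). ∎

A *plan* assigns colours $a_0\in A_0$, $a_1\in A_1$ and $c\in L(z)$ to $p_0,p_1,z$. It may also *pin* $v_i$, that is, assign it a colour $b$ fixed by $a_i$, provided that
$$|L(q_i)\setminus\{a_i,b,c\}|\ge3.$$
If $v_0=v_1$, a pin must meet these conditions on both sides. Thus a plan leaves three colours available at each $q_i$.

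A *response* is a proper choice of available colours $g_0,g_1$ for $q_0,q_1$. After a response, $K_i$ can be coloured with the pinned colour on $v_i$ or, if $v_i$ is unpinned, with any colour of $\Lambda_i(a_i,g_i)$ on $v_i$. A plan *wins* if it extends to $G$ with every response. A winning plan is in particular proper, so it is a crown. Below, choices that are not specified are arbitrary, and vertices are unpinned unless stated.

For a fixed colour $b$, let $Z(b)$ be the set of $c\in L(z)$ such that $|L(q)\setminus\{a,b,c\}|\ge3$ for some $a\in A(b)$. These are the colours of $z$ that allow us to pin $v$ to $b$.

**Lemma 10.**

**(a)** *Let $b$ be fixed. If $b\in L(z)$, then $b\in Z(b)$. If $Z(b)\ne L(z)$, then $|L(q)|=5$, and $A(b)$, $\{b\}$, $L(z)\setminus Z(b)$ are disjoint subsets of $L(q)$. In all cases $|Z(b)|\ge|A(b)|+1\ge2$.*

**(b)** *Suppose $v_0\ne v_1$. For any side $i$ and any 5-set $Y$, there is a plan under which $v_i$ and $z$ together use at most one colour of $Y$. It leaves $v_{1-i}$ unpinned and $a_{1-i}$ arbitrary.*

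*Proof.* (a) If $c\in L(z)\setminus Z(b)$, then $|L(q)|=5$, and $a,b,c$ are distinct members of $L(q)$ for every $a\in A(b)$. All the assertions follow.

(b) Take a fixed colour $b$ on side $i$. If $b\in L(z)$, pin $v_i$ to $b$ with $c=b$. If $b\notin Y$, pin $v_i$ to $b$ with any $c\in Z_i(b)$. Otherwise $Y\ne L(z)$, so choose $c\notin Y$ and pin nothing. ∎

## 6. Proof of Theorem 1

### Case 1: $v_0=v_1$

This vertex $v$ lies in $C\setminus P$, so $v\not\sim z$. By Lemma 2 we may ignore the inside of the 4-cycle $vq_0zq_1$. Let $F$ be the set of colours fixed on both sides. It is nonempty because $k_0+k_1=4$. If $Z_0(b)\cap Z_1(b)\ne\emptyset$ for some $b\in F$, pinning $v$ to $b$ wins.

Suppose not, and take $b\in F$. For both $i$, Lemma 10(a) gives $|L(q_i)|=5$ and $F\subseteq L(q_i)\setminus L(z)$, and hence
$$|Z_i(b)|\ge|F\cup A_i(b)|.$$

If $k_0=1$, then (E1)–(E3) hold. Give $v$ colour $b$, and choose $a_0\in A_0(b)$, $a_1\in A_1(b)$ and $c$ so that $q_0$ keeps three colours. This colouring is sufficient, and $q_1$ keeps two. The case $k_1=1$ is symmetric.

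If $k_0=k_1=2$, let $j$ be the number of sides that fix only two colours, so that $|F|\ge3-j$. On such a side, Lemmas 9(a) and 10(a) give $b'\notin A_i(b')=A_i$ for every $b'\in F$. Therefore
$$|Z_0(b)|+|Z_1(b)|\ge2|F|+2j\ge6,$$
which is impossible for disjoint subsets of $L(z)$.

### Reducing the middle

From now on $v_0\ne v_1$. Then $G=K_0\cup H\cup K_1$, where $H$ is a patch with top $v_0q_0zq_1v_1$. We replace $H$ by a reduced patch with no chord at $q_0$ or $q_1$.

Delete the edge $q_0q_1$ if present, since responses respect it anyway. Now $H$ has no chord at $q_0$ or $q_1$. Triangulate its inner faces by adding new vertices, and edges that each have a new end. New vertices always get lists of five new colours. Then repeatedly perform the first applicable operation:

1. Delete the part cut off from the top by a base chord.
2. Delete the vertices inside a triangle that surrounds a vertex.
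3. If a 4-cycle surrounds a vertex, replace its inside by a diagonal that is not a chord at $q_0$ or $q_1$.
4. If a 5-cycle surrounds at least two vertices, replace its inside by one new vertex adjacent to the whole cycle.

In operation 3 neither diagonal is already an edge, since operation 2 does not apply. One diagonal is permitted because $q_0\not\sim q_1$. In operation 4 the cycle has no chord inside it and no inside vertex adjacent to all of it, since earlier operations do not apply. Each operation lowers the number of vertices, so the process ends with a reduced patch.

Reversing the operations by Theorem A and Lemma 2 turns a colouring of the final patch into one of the original patch, with the same top colouring. Lemma 2 allows improper colourings of the cycle, so we also have the following.

**(R)** This remains true if an added edge with an interior end is improperly coloured.

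Let $H$ now denote the reduced patch. If $z$ has no neighbour on its base, then $H$ is chordless. If in addition $z$ has degree three, let $w$ be its interior neighbour, which is adjacent to $q_0$ and $q_1$.

### Case 2: $z$ has no base neighbour and has degree at least four

Take $y$ from Lemma 8(b), say $y=y_1$. Apply Lemma 10(b) to side 0 with $Y=L(y_1)$. After any response, colour both sides. By Lemma 8(a), $y_1$ has three available colours, so the plan wins.

### Case 3: $z$ has degree three, and neither $z$ nor $w$ has a base neighbour

*Suppose one side is trivial, say side 1.* Use the notation of Lemma 7. By Lemma 9(a) and repeated use of Corollary 5, there is a chain of safe pairs on $x_0,\dots,x_n$ that starts with a fixed colour $b$ of $v_0$ and ends with some $a_1\in A_1$.

The resulting link $H'$ has no chord at $z$, so it has at most one bad colouring by Lemma 4(b). Choose $c\in Z_0(b)$ different from the middle colour of that colouring, and pin $v_0$ to $b$. This wins.

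*Suppose neither side is trivial.* Fix any $a_0,a_1$. No interior vertex other than $w$ is adjacent to both $q_0$ and $q_1$, since a 4-cycle would then surround $w$.

Consider a response with $|\Lambda_1(a_1,g_1)|\ge2$. Colour $K_0$. Regard $H-z$ as a reduced chordless patch with top $v_0q_0wq_1$, in which the list of $v_1$ consists of $g_1$ and two colours of $\Lambda_1(a_1,g_1)$. By Lemma 6 it has at most one bad colouring. Whatever $c$ is, $w$ has two available colours, so the response extends. The same holds if $|\Lambda_0(a_0,g_0)|\ge2$.

By Lemma 9(d), at most four pairs $(g_0,g_1)$ remain, and each determines the colours of $v_0,v_1$. It suffices to show that each pair rules out at most one of the five choices of $c$.

We have $v_0\not\sim v_1$, and no interior vertex is adjacent to $v_0,v_1$ and some $q_i$. Otherwise a 5-cycle through a base vertex would surround $w$, and $w$ would be adjacent to all of that cycle. So $w$ is the only interior vertex with three neighbours on the top. Temporarily give $z$ a new colour, and colour $H$ by Lemma 3. The resulting colouring of $H-z$ handles this response for every $c$ other than the colour of $w$.

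### The remaining cases

Put $m=z$ if $z$ has a base neighbour, and $m=w$ otherwise. After Cases 2 and 3, the vertex $m$ is defined and has a base neighbour.

### Case 4: $m$ is not adjacent to both $v_0$ and $v_1$

Say $m\not\sim v_0$, and let $x$ be the first base neighbour of $m$. Let $J$ be the chordless patch with top $v_0q_0mx$. Let $G'$ be the link with top $mq_1p_1$ whose base runs from $m$ to $x$ and on to $p_1$; it contains $K_1$. We must colour $K_0$ and $G'$ so that the top colouring of $J$ is good. Apply Lemma 6 to $J$.

*Suppose (A) holds, or (B) holds and $k_0\ge2$.* In the latter case put $r'=r$, and choose $a_0$ so that $a_0=r$ or $\Lambda_0(a_0,r)\ne\{\alpha\}$. This is clearly possible for a trivial side. For a nontrivial side, apply Lemma 4(a) with $r$ on $q_0$ and a colour of $B_0\setminus\{r,\alpha\}$ on $v_0$. In both cases it now suffices that

**(†)** $m$ does not get $r$ if $g_0\ne r$, and does not get $r'$ if $g_0=r$.

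If $m=z$, choose a safe pair $(c,a_1)\in(L(z)\setminus\{r,r'\})\times A_1$ for $G'$.

If $m=w$, choose a 4-set $W\subseteq L(w)-r$ and a colour $c\notin W$. After any response, two colours of $W$ satisfy (†) and differ from $g_0,g_1$. By Lemma 4(a), one of them extends to $G'$.

*Suppose (B) holds, $k_0=1$ and $k_1=3$.* It suffices to colour $G'$ without $\beta$ on $x$. If $m=w$, choose $W$ and $c$ as before. The previous argument handles $g_0\ne r$ for every $a_1$, so for $m=w$ we may assume $g_0=r$ and colour $w$ from $W$.

If $x=v_1$, choose $a_1$ avoiding $\beta$, by Lemma 9(c). For $m=z$, choose $c\notin B_1$. For $m=w$, colour $w$ after $K_1$.

If $x\ne v_1$, take a 2-set $X\subseteq L(x)-\beta$. Following Thomassen [6], delete $x$ from $G'$ and remove $X$ from the lists of its interior neighbours in $G'$. There is no chord of $G'$ at $x$, so this gives a link. Any colouring of it that gives $m$ a colour outside $X$ extends to $x$ with a colour of $X$.

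For $m=z$, choose a safe pair in $(L(z)\setminus X)\times A_1$ for this link. For $m=w$, put $z$ back to obtain a link with top $zq_1p_1$, and give $w$ the list consisting of $c$ and two colours of $W\setminus X$. Then choose a safe pair in $\{c\}\times A_1$. Both pairs exist by Corollary 5, and both plans win.

### Case 5: $z$ is adjacent to $v_0$ and $v_1$

Here $H$ consists of two triangular faces and the link with top $v_0zv_1$. By symmetry assume that $k_1\ge2$, and that side 1 is open if any side with $k_i\ge2$ is open.

*Suppose $v_0\not\sim v_1$ or side 1 is open.* In the first case take $S$ from Lemma 4(d) for this link. Otherwise put $S=B_1$ and let $a_1$ be an open colour. In either case it suffices that $a_1$ avoids $c$, and that $v_0,z$ get different colours that are not both in $S$.

If some $c\in L(z)$ lies outside $S\cup U_0\cup U_1$, let both $a_i$ avoid $c$. Otherwise Lemma 9(c) shows that these three sets partition $L(z)$, with $|U_0|=3-k_0>0$ and $|U_1|=k_0-1$. Some $b\in U_0$ has $A_0(b)=A_0$, so $|Z_0(b)|\ge k_0+1$. Pin $v_0$ to $b$ with $c\in Z_0(b)\setminus(U_1+b)$, and let $a_1$ avoid $c$. This wins because $b\notin S$.

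*Suppose $v_0\sim v_1$ and no side with $k_i\ge2$ is open.* We only need distinct colours on $v_0,z,v_1$. Pin $v_0$ to a fixed colour $b$, with $c\in Z_0(b)-b$.

If $k_0=2$, we can also make $b,c$ differ from any prescribed colour $d$. This is clear if side 0 is copying. If it is triangular, write $B_0=A_0+e$. For $d\ne e$, take $b=e$ and use $|Z_0(e)|\ge3$. For $d=e$, take $c\ne e$ outside a 3-subset of $L(q_0)\setminus A_0$, and then take $b\in A_0-c$, which is fixed by the other colour of $A_0$.

If side 1 is copying, we can therefore arrange that some $a_1\in A_1$ differs from $b$ and $c$. Use it on both $p_1$ and $v_1$.

If side 1 is triangular, we can arrange that $b,c\notin B_1\setminus A_1$. If $c\in A_1$, take $a_1=c$ and pin $v_1$ to a colour of $B_1\setminus\{b,c\}$. Otherwise $c\notin B_1$, and we choose $a_1$ with $b\notin B_1-a_1$. Each of these plans wins.

### Case 6: $w$ is adjacent to $v_0$ and $v_1$

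Here $H$ consists of four triangular faces and the link $R$ with top $v_0wv_1$. We first prove an observation.

**(‡)** *Suppose side $j$ is triangular, $a_j\in A_j$, and the other side $i$ fixes $b$. Put $D=B_j-a_j$. There is a plan using $a_j$ and pinning $v_i$ to $b$ such that, after any response, both sides and $w$ can be coloured with a colour of $D$ on $v_j$.*

Take $a_i\in A_i(b)$ and a 2-set $T\subseteq L(w)\setminus(D+b)$. If possible, choose $c\notin T$ allowing the pin. Otherwise the colours allowing it are exactly those of $T$, and $L(q_i)\setminus\{a_i,b\}$ is a 3-set disjoint from $T$; choose $c\in T$. Either way $\{g_i,c\}\ne T$ for every response.

If $g_j\in D$, give $v_j$ the other colour of $D$, and colour $w$ from $T$. If $g_j\notin D$, colour $w$ first and then $v_j$ from $D$. This proves (‡).

**Suppose $R$ is thin.** Assume $k_1\ge2$. We arrange a safe pair on $v_0,v_1$ and a colour for $w$.

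- If side 1 is open, let $a_1$ be an open colour and apply Lemma 10(b) to side 0 with $Y=L(w)$. One of the two options at $v_1$ is safe with the colour of $v_0$.
- If side 1 is copying, use $|U_0|<k_1$ to choose $a_1$ safe with every colour of $U_0$. Choose $a_0$ avoiding the colour, if any, that is unsafe with $a_1$. Choose $c$ outside a 4-subset of $L(w)-a_1$, and use $a_1$ on $v_1$.
- If side 1 is triangular, use $|B_1\setminus A_1|<k_0$ to choose a fixed colour $b$ of side 0 that is safe with every colour of $B_1\setminus A_1$. Choose $a_1$ so that $b$ is safe with both colours of $B_1-a_1$, and apply (‡).

**Suppose $R$ has type III, with set $S$.**

First suppose both sides fix some $b\in S$. Choose $a_i\in A_i(b)$ for both $i$, a 4-set $W\subseteq L(w)-b$, and $c\notin W$. If $b\notin\{g_0,g_1\}$, give $b$ to both $v_0$ and $v_1$, and colour $w$ from $W$.

Otherwise $W\setminus\{g_0,g_1\}$ has at least three colours, one of which lies outside $S$. Colour the sides arbitrarily. If both $v_0,v_1$ get colours of $S$, give $w$ that colour outside $S$. If not, their colours form a safe pair, and $w$ has an available colour. So the plan wins.

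We may now assume that no colour of $S$ is fixed on both sides. Since $k_0+k_1=4$, some side fixes a colour outside $S$.

If side $i$ fixes $b\notin S$ and we pin $v_i$ to $b$, then the pair on $v_0,v_1$ is always safe, and we only need a colour for $w$. There is one unless $b,c$ are distinct members of $L(w)$. So we may assume that $b\in L(w)$ and $Z_i(b)\subseteq L(w)-b$. By Lemma 10(a),
$$b\in L(w)\setminus L(z)\quad\text{and}\quad Z_i(b)\ne L(z)\qquad\text{whenever side $i$ fixes }b\notin S.\tag{1}$$
Choose the indices so that side 1 fixes some $b\notin S$.

*Suppose $k_0\ge2$.* If side 0 is open, let $a_0$ be an open colour, pin $v_1$ to $b$, and colour $w$ before $v_0$. If side 0 is triangular, apply (‡).

If side 0 is copying, then $Z_0(a)=L(z)$ for all $a\in A_0$, so $A_0\subseteq S$ by (1). Using $a_0$ on $v_0$ and pinning $v_1$ to $b$ wins unless $a_0,b,c$ are distinct members of $L(w)$. Suppose this fails for all $a_0\in A_0$ and $c\in Z_1(b)$. Then $A_0$, $\{b\}$ and $Z_1(b)$ partition $L(w)$, with $k_0=k_1=|Z_1(b)|=2$.

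By Lemmas 10(a) and 9(a), side 1 fixes three colours. None lies in $A_0$, since no colour of $S$ is fixed on both sides. So side 1 fixes a second colour $b'\notin S$. By (1), $b'\in L(w)\setminus L(z)\subseteq A_0+b$, a contradiction.

*Suppose $k_0=1$.* Then (E1) holds, and (E2) follows from (1) and Lemma 10(a). Since $b\in L(w)\cap L(v_1)$, the vertex $w$ is not new, so it belongs to $G\setminus C$.

Suppose that in the original graph $w$ is not adjacent to some $t\in\{v_0,q_0,z,q_1,v_1\}$. Pin $v_1$ to $b$. If, after a response and a colouring of the sides, $w$ has no available colour, then these five vertices carry the five colours of $L(w)$. Give $w$ the colour of $t$. The colouring still extends over $R$: by safety if $t\notin\{v_0,v_1\}$, and otherwise by contracting $wt$ and applying Theorem A. Only the added edge $wt$ is improper, so the plan wins by (R).

Otherwise (E3) holds too. By (1), there is $c\in L(z)\setminus L(w)$. Colour $z$ with $c$, $v_1$ with $b$, $p_1$ with a colour fixing $b$, and $p_0$ with its only colour. This colouring is sufficient, and it leaves at least three colours available at $q_0$ and at least two at $q_1$. ∎
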